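# Multipath TCP with unequal round-trip times: Exact limits of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fluid models of networks in which each user spreads its traffic over several routes, whose round-trip times may differ. RFC 6356 specifies a congestion control rule for this purpose, the Linked Increases Algorithm (LIA), and sets three design goals: improve throughput, do no harm and balance congestion. Stability of LIA in general networks has been known for users with at most eight routes and equal, or nearly equal, round-trip times.

We obtain three results. (a) An explicit condition on the round-trip times is necessary and sufficient for LIA to be globally stable in every network. For two routes it says that their ratio is at most $3/2+\sqrt2$. When it fails, there is a network with a unique equilibrium in which almost every trajectory oscillates forever. (b) If the ratio exceeds $2$, every algorithm that meets the three goals exactly, and responds regularly to constant loss rates, is unstable in some network. For two routes the constant $2$ is sharp. (c) The first two goals are always compatible with stability: we give an algorithm that meets them and is globally stable for all networks and all round-trip times.

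## 1. Introduction

Multipath TCP lets one connection use several routes at once, for example, a WiFi route and a cellular one. Its congestion control has to choose both the total rate of the connection and the split of that rate among the routes. RFC 6356 [12] asks for three things. The connection should do at least as well as ordinary TCP would on its best route. It should take no more from any resource than one ordinary TCP connection could. Subject to these two goals, it should move traffic away from its most congested routes. The rule specified there, the *Linked Increases Algorithm* (LIA), comes from the work of Wischik, Raiciu, Greenhalgh and Handley [15].

These goals concern one user facing fixed loss rates. In a network, the loss rates are produced by the users themselves, and it is not clear that they settle down. This leads to two questions. When is LIA stable in every network? Can the goals be met by any algorithm that is stable in every network?

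The classical approach to stability, due to Kelly, Maulloo and Tan [7], is to show that the users jointly maximize a concave utility. Kelly and Voice [8] and Han et al. [3] constructed stable multipath controllers in this way. However, a utility of the total rate alone cannot meet the goals when round-trip times differ, and LIA has no utility function [11]. Khalili et al. [9] showed that equilibria of LIA need not be Pareto optimal, and proposed an alternative, OLIA.

The work closest to ours is that of Peng, Walid, Hwang and Low [11]. They prove global stability under a negative definiteness condition on each user's Jacobian. They verify this condition for at most eight routes with equal round-trip times, and remark that it survives small differences. They also report that their own algorithm, Balia, converged in experiments with very different round-trip times. To our knowledge, stability for general round-trip times has remained open.

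We answer both questions. LIA is stable in every network exactly when an explicit function $\Gamma$ of the round-trip times is at most $9/4$ (Theorem 5.4). For two routes, the three goals are compatible with stability exactly when the round-trip times differ by a factor of at most $2$. With many routes, an arbitrarily small spread can make them incompatible (Theorem 5.5). On the other hand, the first two goals can always be met by maximizing a concave utility of the *partial sums* of the rates, and this gives a globally stable algorithm (Theorems 4.1 and 4.2).

The negative results follow from one converse theorem (Theorem 5.3). Suppose that a user's equilibrium response to loss rates has, at a single point, a nonsymmetric derivative that violates monotonicity. Then copies of this user, together with ordinary TCP users, can be arranged into a network whose only equilibrium is unstable. This is related to converse passivity theorems, such as those of Khong and van der Schaft [10]. There, the destabilizing environment may be any passive system, whereas we have only links and TCP connections at our disposal. Harks [4] studies related connections between monotonicity, uniqueness and stability in atomic splittable congestion games.

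As in [11], the model has no feedback delay. Thus the instability we find is not caused by delay, and our stability results make no claim about delayed systems. OLIA, whose fluid model is discontinuous, is not covered.

Section 2 introduces the model, the goals and the algorithms. Section 3 derives basic properties of equilibria and defines stability. The stable cases are treated in Section 4, and the instability results are proved in Section 5. Section 6 shows that the same criterion for LIA holds under the link dynamics used in [11].

## 2. Model

### 2.1. The network; design goals

There are finitely many links and users. A *route* is a nonempty set of links. Each user has its own number $n\ge1$ of routes, with constant round-trip times labeled so that $0<\tau_1\le\dots\le\tau_n$. It sends at rate $x_r$ on route $r$, and its total rate is $X=\sum_r x_r$.

The load $y_l$ of link $l$ is the sum of the rates of all routes containing it. The loss rate of route $r$ is
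$$q_r=\sum_{l\in r}P_l(y_l),$$
where each $P_l:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz. Every route contains a link for which $P_l$ is not identically zero.

An ordinary TCP connection on route $r$ would obtain the rate
$$f_r=\tau_r^{-1}\sqrt{2/q_r}.$$
For $q\in(0,\infty)^n$, the design goals are the following conditions on $x\ge0$.

- **(G1)** $X\ge\max_r f_r$.
- **(G2)** $\sum_{r\in S}x_r\le\max_{r\in S}f_r$ for every nonempty set $S$ of the user's routes.
- **(G3)** If the $q_r$ are distinct, then the rates, listed in order of decreasing $q_r$, are lexicographically minimal subject to (G1) and (G2).

Conditions (G1) and (G2) are from [15]. Condition (G3) is our formal reading of the third goal of [12]. For two routes, it says that the lossier route carries as little as the other two goals permit.

### 2.2. Congestion control algorithms

An *algorithm* is a system
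$$\dot\xi=F(\xi,q),\qquad x=G(\xi)\ge0,\tag{2.1}$$
where $\xi$ ranges over an open subset of a Euclidean space, and $F,G$ are locally Lipschitz. The state of a network is the collection of its users' states. An *equilibrium* is a zero of the resulting vector field.

Our explicit algorithms have the *rate form*
$$\dot x_r=k_r(x)\bigl(\phi_r(x)-q_r\bigr),\qquad x\in(0,\infty)^n,\tag{2.2}$$
with $k_r>0$. A rule that raises the window $w_r=\tau_rx_r$ by $I_r$ per acknowledgment and lowers it by $D_r$ per loss corresponds to $k_r=x_rD_r/\tau_r$ and $\phi_r=I_r/D_r$; see [11], Section II.

*LIA.* Here $k_r=x_r^2/2$ and
$$\phi_r(x)=\min\Bigl\{\frac{2a(x)}{\tau_rx_r},\ \frac{2}{(\tau_rx_r)^2}\Bigr\},\qquad a(x)=\frac{\max_k x_k/\tau_k}{X^2}.\tag{2.3}$$
The second term of the minimum is part of the specification [12], and we keep it. For $n=1$ this is ordinary TCP, which we call *Reno*.

We introduce two more algorithms. Both use $k_r=x_r(x_r+1/\tau_r)/2$, that is, $D_r=(w_r+1)/2$.

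*Nested algorithm.* Put $X_k=x_1+\dots+x_k$ and $b_k=2(\tau_k^{-2}-\tau_{k+1}^{-2})\ge0$, with $\tau_{n+1}=\infty$. Omitting the terms with $b_k=0$, let
$$\phi_r(x)=\sum_{k\ge r}\frac{b_k}{X_k^2}=\frac{\partial U}{\partial x_r},\qquad U(x)=-\sum_k\frac{b_k}{X_k}.\tag{2.4}$$

*Capped algorithm* ($n=2$). Let
$$\phi_1(x)=\frac{2}{(\tau_1X)^2},\qquad \phi_2(x)=\min\Bigl\{\phi_1(x),\ \frac{2}{(\tau_2x_2)^2}\Bigr\}.\tag{2.5}$$

All three algorithms satisfy
$$\frac{2}{(\tau_rX)^2}\le\phi_r(x)\le\frac{2}{(\tau_rx_r)^2}.\tag{2.6}$$
The last two may let some rates tend to zero. We therefore call $x\ge0$ an *operating point* if
$$\phi_r(x)\le q_r\ \text{ for all }r,\qquad\text{with equality whenever }x_r>0.\tag{2.7}$$
Equilibria are the operating points with all rates positive. For LIA the two notions coincide.

### 2.3. Basic notation

We write $e_i$ for a coordinate vector, $D\phi$ for a Jacobian and $\mathrm i$ for the imaginary unit. A matrix is *Hurwitz* if all its eigenvalues have negative real part.

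A real matrix is a *P-matrix* if all its principal minors are positive. By a theorem of Fiedler and Pták [1], if $K$ is a P-matrix and $z\ne0$, then $z_l(Kz)_l>0$ for some $l$.

We also use Hurwitz's theorem on zeros: if analytic functions converge locally uniformly on a domain to a limit that is not identically zero, then each zero of the limit is a limit of their zeros.

## 3. Equilibrium points

### 3.1. Existence; boundedness of trajectories

**Lemma 3.1.** *Suppose each user runs one of the algorithms (2.3)–(2.5). Then the network has an operating point. Every trajectory exists for all $t\ge0$ and stays in a compact set on which $\phi$ is continuous and the rates of LIA users are positive.*

*Proof.* We single out disjoint sets of routes, called blocks. Each route of an LIA user is a block. The two routes of a capped user form a block. So do the routes of a nested user that have the smallest round-trip time.

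The map $\phi$ is continuous wherever all blocks have positive total rate. If $r$ belongs to a block whose total rate tends to $0$, then $\phi_r\to\infty$, uniformly on bounded sets. For LIA, this follows from $a(x)\ge1/(X\sum_k\tau_k)$.

Let $\Pi$ be the polytope on which all rates lie in $[0,M]$ and all block totals are at least $\varepsilon$. By (2.6), for large $M$ we have $\phi_r<q_r$ whenever $x_r=M$. For small $\varepsilon<M$, we then have $\phi_r>q_r$ at points of $\Pi$ where the block of $r$ has total $\varepsilon$. Hence trajectories cannot leave $\Pi$, and $\Pi$ can be chosen to contain any given initial state. Rates stay positive, because $k_r=O(x_r)$ and $\phi-q$ is bounded on $\Pi$.

A continuous variational inequality on a compact convex set has a solution [5]. Thus some $z\in\Pi$ satisfies $(\phi(z)-q(z))\cdot(x-z)\le0$ for all $x\in\Pi$. The two strict inequalities above exclude $z_r=M$ and block totals equal to $\varepsilon$. Therefore $z$ satisfies (2.7). ∎

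### 3.2. Behavior of one user near equilibrium

We call an algorithm *regular at* $q^*\in(0,\infty)^n$ if:

- for each $q$ near $q^*$, the function $F(\cdot,q)$ has exactly one zero $\xi(q)$;
- $F$ and $G$ are $C^1$ near $(\xi(q^*),q^*)$, and $A=\partial_\xi F$ is Hurwitz at that point.

Its *demand* $x(q)=G(\xi(q))$ is then $C^1$ near $q^*$. Its *response matrix*
$$H(s)=-DG\,(sI-A)^{-1}\partial_qF$$
is analytic on $\operatorname{Re}s\ge0$ and vanishes at infinity, and $H(0)=-Dx(q^*)$. For example, Reno is regular at every $q>0$, with response
$$h(s)=\frac{x^2/2}{s+qx},\qquad x=\tau^{-1}\sqrt{2/q}.\tag{3.1}$$

Consider now an LIA user, and put $\theta=x/X$. Call route $i$ *leading* if it maximizes $x_i/\tau_i$. If $i$ is leading and
$$\theta_i\theta_r\tau_r/\tau_i\le1\quad\text{for all }r,\tag{3.2}$$
then $\phi(x)$ equals $\phi^{(i)}(x)$, where
$$\phi^{(i)}_r(x)=\frac{2x_i}{\tau_i\tau_rx_rX^2}.$$
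Define
$$\Gamma_i(\theta)=\Bigl(\sum_r\frac1{\tau_r}\Bigr)\Bigl(\sum_r\tau_r\psi_r^2\Bigr),\qquad \psi=\theta-\tfrac12e_i .$$

**Lemma 3.2.** *For LIA the following hold.*

(i) *For each $q>0$, the equation $\phi(x)=q$ has at most one solution.*

(ii) *The quadratic form $v\mapsto-v^TD\phi^{(i)}(x)v$ is positive definite if $\Gamma_i(\theta)<9/4$, and takes negative values if $\Gamma_i(\theta)>9/4$.*

(iii) *If $i$ is the only leading route at $x$ and the inequalities (3.2) are strict, then LIA is regular at $\phi(x)$.*

*Proof.* (i) By (2.6), a solution has $X\ge f_r$ for all $r$. A leading route has $\phi_i=2/(\tau_iX)^2$, so $X=\max_rf_r$. Moreover, $x_r=\min\{2a/(\tau_rq_r),f_r\}$, which is nondecreasing in $a$. Two solutions are therefore ordered coordinatewise and have the same sum, so they coincide.

(ii) Put $\eta_r=v_r/x_r$ and
$$\delta_r=(D\phi^{(i)}v)_r/\phi^{(i)}_r=\eta_i-\eta_r-2\theta\cdot\eta.\tag{3.3}$$
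Then $\delta_i=-2\theta\cdot\eta$ and $\theta\cdot\delta=\eta_i-3\theta\cdot\eta$, which give $\eta_r=\psi\cdot\delta-\delta_r$. In particular, $v\mapsto\delta$ is a bijection. Since $x_r\phi_r^{(i)}$ is proportional to $1/\tau_r$, the form is a positive multiple of
$$\sum_r\frac{\delta_r^2}{\tau_r}-\Bigl(\sum_r\frac{\delta_r}{\tau_r}\Bigr)(\psi\cdot\delta)=|g|^2-(b\cdot g)(c\cdot g),$$
where $g_r=\delta_r/\sqrt{\tau_r}$, $b_r=1/\sqrt{\tau_r}$ and $c_r=\sqrt{\tau_r}\,\psi_r$. The maximum of $(b\cdot g)(c\cdot g)$ on the unit sphere is
$$\tfrac12\bigl(b\cdot c+|b||c|\bigr)=\tfrac14+\tfrac12\sqrt{\Gamma_i(\theta)}.$$
Comparing this with $1$ proves (ii).

(iii) Near $x$ we have $\phi=\phi^{(i)}$, so by (i) only the Hurwitz property remains. The linearization is $\dot\eta_r=\nu_r\delta_r$, with $\nu_r=x_r\phi_r/2>0$. Suppose $s$ is an eigenvalue with $\operatorname{Re}s\ge0$. By (3.3), its eigenvector is proportional to $(\nu_r/(s+\nu_r))_r$, and
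$$\frac{s}{s+\nu_i}+2\sum_r\frac{\theta_r\nu_r}{s+\nu_r}=0.$$
The first term has nonnegative real part and the second has positive real part, a contradiction. ∎

The vectors $x\ge0$ for which $i$ is leading form a cone over a cube. The corresponding $\theta$ form a polytope $\Theta_i$ with vertices
$$\theta^S_r=\frac{\tau_r}{\sigma_S}\mathbf 1_{\{r\in S\}},\qquad \sigma_S=\sum_{r\in S}\tau_r,\qquad i\in S\subseteq\{1,\dots,n\}.$$
The function $\Gamma_i$ is strictly convex, so its maximum over $\Theta_i$ is attained only at vertices. The largest of these maxima is
$$\Gamma(\tau)=\Bigl(\sum_r\frac1{\tau_r}\Bigr)\max_{S,\ i\in S}\Bigl(\frac{\sum_{r\in S}\tau_r^3}{\sigma_S^2}-\frac{\tau_i^2}{\sigma_S}+\frac{\tau_i}4\Bigr).\tag{3.4}$$
If all $\tau_r$ are equal, then $\Gamma=n/4$. In general, put $\rho=\tau_n/\tau_1$. For $n\ge2$, the choice $S=\{1,n\}$, $i=1$ gives
$$\Gamma(\tau)\ge\rho+\frac1{4\rho}-\frac34.\tag{3.5}$$
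Thus $\Gamma\le9/4$ requires $\rho\le3/2+\sqrt2$.

For $n=2$ this condition is also sufficient. The right-hand side of (3.5) is then one of the four candidates in (3.4). The other three are $(1+\rho)/4$, $(1+1/\rho)/4$ and $1/\rho+\rho/4-3/4$, all at most $1$ when $1\le\rho\le3$.

### 3.3. Definitions of stability and instability

A network of algorithms in rate form is *globally stable* if every trajectory converges to an operating point.

We use the word "unstable" in a strong sense. A network is *unstable* if it has exactly one equilibrium, its vector field is $C^1$ near that point, and the Jacobian there has an eigenvalue with positive real part.

**Lemma 3.3.** *In an unstable network, the initial states whose trajectories converge in the state space form a Lebesgue null set.*

*Proof.* The limit must be the equilibrium. By the center-stable manifold theorem ([13], Theorem III.7), the points whose forward orbits stay in a small neighborhood of the equilibrium lie on a $C^1$ submanifold of positive codimension. A convergent trajectory meets this submanifold at some integer time. The backward flow maps are locally Lipschitz, so they preserve null sets. ∎

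## 4. Cases in which every network is stable

### 4.1. Global stability

**Theorem 4.1.** *Suppose each user of a network runs one of the following:*

(a) *LIA with $\Gamma(\tau)\le9/4$, which includes Reno;*

(b) *the nested algorithm, with any $n$ and $\tau$;*

(c) *the capped algorithm with $\tau_2\le2\tau_1$.*

*Then the network is globally stable. The limiting loss rates, and the limiting rates of the LIA users, do not depend on the initial state.*

The Lyapunov function below is the rate part of the one used in [11]. Property (4.1) is known as paramonotonicity of $-\phi$; see [6].

*Proof.* *Step 1: Monotonicity.* We show that, for each user and all $x,z$ at which $\phi$ is finite,
$$(x-z)\cdot(\phi(x)-\phi(z))\le0,\quad\text{with equality only if }\phi(x)=\phi(z).\tag{4.1}$$
For LIA we show that equality forces $x=z$. Write $v=x-z$, and assume $v\neq0$.

(a) By (3.5), $\rho<4$. Hence (3.2) holds for every leading route $i$, because $\theta_i\theta_r\le1/4$ for $r\ne i$.

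If $x$ and $z$ both lie on the ray spanned by $\tau$, the strict inequality follows because $\phi$ is positive and homogeneous of degree $-2$. Otherwise, the segment from $z$ to $x$ meets this ray at most once. The segment splits into finitely many pieces, on each of which one route $i$ is leading and $\phi=\phi^{(i)}$. The only vertex of $\Theta_i$ with all coordinates positive is proportional to $\tau$. So $\Gamma_i(\theta)<9/4$ off the ray. By Lemma 3.2(ii), the derivative of $v\cdot\phi$ along the segment is negative except at finitely many points.

(b) With $Z_k=z_1+\dots+z_k$, the left-hand side of (4.1) is
$$\sum_kb_k(X_k-Z_k)(X_k^{-2}-Z_k^{-2}).$$
This is nonpositive, and it vanishes only if $X_k=Z_k$ whenever $b_k>0$.

(c) The line $\tau_2x_2=\tau_1X$ splits the segment into at most two pieces. At a point of the segment, put $j_1=4/(\tau_1^2X^3)$. On a piece where $\phi_2=\phi_1$,
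$$-v^TD\phi\,v=j_1(v_1+v_2)^2,$$
which vanishes only if $D\phi\,v=0$. On the other piece, with $j_2=4/(\tau_2^2x_2^3)$,
$$-v^TD\phi\,v=j_1v_1^2+j_1v_1v_2+j_2v_2^2 .$$
Here $j_1/j_2=\rho^2(x_2/X)^3$, which is less than $4$ when $x_1>0$. The expression is therefore positive if $x_1>0$, and it is also positive if $v_1=0$. This covers all but at most one point of the piece. Integration along the segment gives (4.1).

*Step 2: Convergence.* Now let $x$ denote the rates of all users. For an operating point $z$, which exists by Lemma 3.1, put
$$V_z(x)=\sum_r\int_{z_r}^{x_r}\frac{t-z_r}{k_r(t)}\,dt\ \ge0 .$$
This is finite for $x>0$. Indeed, if $z_r=0$, then $r$ is not an LIA route, and $t/k_r(t)$ is bounded. Also, $V_z(x)\to0$ if and only if $x\to z$.

Along a trajectory, $\dot V_z=-\Delta(x)$, where $\Delta(x)=(x-z)\cdot(q(x)-\phi(x))$. By (2.7),
$$\Delta(x)=-(x-z)\cdot(\phi(x)-\phi(z))+(x-z)\cdot(q(x)-q(z))+x\cdot(q(z)-\phi(z)).$$
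The middle term equals $\sum_l(y_l-y_l')(P_l(y_l)-P_l(y_l'))$, where $y,y'$ are the loads at $x,z$. All three terms are therefore nonnegative. If they all vanish, then $\phi(x)=\phi(z)$, $q(x)=q(z)$, and $x$ is an operating point.

Since $\int_0^\infty\Delta(x(t))\,dt<\infty$, Lemma 3.1 gives a limit point $\bar x$ of the trajectory with $\Delta(\bar x)=0$. This is an operating point, so $V_{\bar x}(x(t))$ is nonincreasing. It tends to zero along a subsequence, and hence $x(t)\to\bar x$. The last assertion of the theorem follows from $\Delta(\bar x)=0$, since $z$ can be fixed independently of the trajectory. ∎

### 4.2. The design goals

**Theorem 4.2.** (i) *At every operating point, a nested user satisfies (G1) and (G2). Moreover, $x_r=0$ if another of its routes has $\tau_k\le\tau_r$ and $q_k<q_r$.*

(ii) *At every operating point, a capped user satisfies (G1), (G2) and (G3).*

*Proof.* In both cases, (G1) follows from the lower bound in (2.6).

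(i) Given $S$, let $r$ be its largest index with $x_r>0$; if there is none, (G2) is trivial. Then $q_r=\phi_r\le2/(\tau_rX_r)^2$, so
$$\sum_{k\in S}x_k\le X_r\le f_r.$$
For the last claim, note that $\phi_r\le\phi_k\le q_k<q_r$.

(ii) The upper bound in (2.6) gives $x_r\le f_r$. If $x_1>0$, then $X=f_1$. If $x_1=0$, then $X\le f_2$. This proves (G2).

If $q_1<q_2$, then $\phi_2\le\phi_1<q_2$, so $x_2=0$. If $q_1>q_2$ and $x_1>0$, then $\phi_2\le q_2<\phi_1$. The minimum in (2.5) is then its second term, which forces $x_2=f_2$. In each case the rate on the lossier route is minimal. ∎

**Remark 4.3.** The nested allocation is the only one that meets (G1) and (G2) by maximizing a utility. To see this, suppose that for every $q>0$ some $x(q)$ satisfies both goals and maximizes $\widetilde U(x)-q\cdot x$. The maximal value $\Psi(q)$ is convex, with subgradient $-x(q)$. Hence
$$\frac{d}{dt}\Psi(q+t\mathbf 1)=-\max_rf_r(q_r+t).$$
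Also $\Psi(q+t\mathbf 1)-\Psi(q'+t\mathbf 1)\to0$ as $t\to\infty$, because the subgradients tend to zero. These two facts determine $\Psi$ up to a constant. They also apply to $U$, by Lemma 3.1 and Theorem 4.2(i). Since $U$ is closed and concave, conjugate duality shows that $x(q)$ maximizes $U(x)-q\cdot x$.

## 5. General round-trip times: Instability examples

### 5.1. Two lemmas and a small example

The networks in this section have two kinds of links. *Constant links* have a constant positive loss rate. *Variable links* have a common nominal loss rate $p^*>0$, and their loss functions are still to be chosen. Each user $j$ is assumed regular at its nominal loss vector, with response matrix $H_j(s)$.

Let $R_j$ be the $0$–$1$ incidence matrix of the variable links against the routes of user $j$. For $d>0$ put
$$K(s)=d^{-1}I+\sum_jR_jH_j(s)R_j^T.\tag{5.1}$$
We say that a matrix function has *property* (U) if its value at $0$ is a P-matrix and its determinant vanishes somewhere in $\operatorname{Re}s>0$. The use of P-matrices to obtain uniqueness goes back to Gale and Nikaido [2].

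**Lemma 5.1.** *If $K$ has property (U), then the variable links can be given smooth, positive, increasing loss functions for which the network is unstable.*

*Proof.* Let $Y(p)$ be the vector of loads produced by the users' demands when the variable links have loss rates $p$. Put $y^*=Y(p^*\mathbf 1)$. Then $d^{-1}I-DY(p^*\mathbf 1)=K(0)$.

Fix a ball around $K(0)$ that consists of P-matrices. Choose $\varepsilon<p^*$ so small that, on the cube $\|p-p^*\mathbf 1\|_\infty\le\varepsilon$, every user has a unique equilibrium state and $d^{-1}I-DY(p)$ lies in this ball. Set
$$P_l(y)=p^*+\varepsilon\tanh\bigl(d(y-y_l^*)/\varepsilon\bigr).$$
The nominal state is then an equilibrium.

At any equilibrium, the loss vector $p=p^*\mathbf 1+z$ lies in the cube, and the loads are $Y(p)$. Since $0<P_l'\le d$,
$$z_l\bigl(Y_l(p)-y^*_l\bigr)\ge z_l^2/d\quad\text{for all }l.$$
Equivalently, $z_l(\bar Kz)_l\le0$ for all $l$, where $\bar K$ is the average of $d^{-1}I-DY$ over the segment from $p^*\mathbf 1$ to $p$. This average is a P-matrix, so $z=0$. The equilibrium is therefore unique.

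Finally, let $K(s)\hat p=0$ with $\hat p\ne0$ and $\operatorname{Re}s>0$. Perturb the state of user $j$ by
$$\hat\xi_j=(sI-A_j)^{-1}\,\partial_qF_j\,R_j^T\hat p .$$
To first order, the loads change by $-\sum_jR_jH_j(s)R_j^T\hat p=\hat p/d$. The loss rates therefore change by $\hat p$. Thus $(\hat\xi_j)$ is a nonzero eigenvector of the linearized network, with eigenvalue $s$. ∎

Incidence matrices have nonnegative entries. To produce negative signs, we use ordinary TCP traffic. To *tie* two variable links $l,l'$ is to add $\Lambda$ Reno users with route $\{l,l'\}$, all ties using the same round-trip time. For large $\Lambda$, this holds $p_l+p_{l'}$ nearly constant. A collection of ties changes $K(s)$ into
$$K(s)+\Lambda h(s)C,\qquad C=\sum_{\text{ties}}(e_l+e_{l'})(e_l+e_{l'})^T,$$
with $h$ as in (3.1).

**Lemma 5.2.** *Suppose the columns of $E$ form a basis of $\ker C$ and have disjoint supports. If $\widehat K=E^TKE$ has property (U), then so does $K+\Lambda hC$ for all large $\Lambda$.*

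*Proof.* Let $\nu$ be the rank of $C$. Complete $E$ to a basis $(E,E')$. Since $C$ is positive semidefinite, $E'^TCE'$ is positive definite. Expanding the determinant in this basis gives
$$t^{-\nu}\det(B+tC)\to c\,\det(E^TBE)\quad\text{as }|t|\to\infty,\tag{5.2}$$
with $c>0$, uniformly over bounded sets of complex matrices $B$.

Take $t=\Lambda h(s)$, and note that $h$ has no zeros. Then (5.2) gives locally uniform convergence to $c\det\widehat K(s)$ in $\operatorname{Re}s>0$. The limit is not identically zero, because $\widehat K(\infty)=E^TE/d$. Hurwitz's theorem provides the required zero.

Next, apply (5.2) at $s=0$ to the principal submatrix on a set $S$ of links. The kernel of $C_{SS}$ consists of the vectors of $\ker C$ supported in $S$. It is spanned by the columns of $E$ supported in $S$. The limit is therefore a positive multiple of a principal minor of $\widehat K(0)$, where the empty minor is $1$. Since $h(0)>0$, all principal minors are positive for large $\Lambda$. ∎

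*Instability example.* Take four variable links and three LIA users, each with $\tau_2=8\tau_1$. Route 1 of user $j$ consists of links $j$ and $j+1$, and a constant link with loss rate $14p^*$. Route 2 consists of link $j$. Links 1 and 4 are tied.

The nominal loss vector of each user is $(16p^*,p^*)$, and its two nominal rates are equal. Near that point, $\phi_1=2/(\tau_1X)^2$ and $\phi_2=2/(\tau_2x_2)^2$. The users are regular, by Lemma 3.2(i) and because their Jacobians are triangular with negative diagonal. In suitable units,
$$H(s)=\begin{pmatrix}s+8&8\\0&s+1\end{pmatrix}^{-1}.$$
With $E=(e_1-e_4,\,e_2,\,e_3)$, the matrix $\widehat K(s)$ converges, as $d\to\infty$, to
$$\frac1{(s+1)(s+8)}\begin{pmatrix}3s+2&s+1&7-s\\ s-7&3s+2&s+1\\ -s-1&s-7&3s+2\end{pmatrix}.$$
Without the scalar factor, the determinant is $(s+8)\bigl((4s-1)^2+48\bigr)$. It vanishes at $s=\frac14\pm\mathrm i\sqrt3$. At $s=0$, the principal minors of orders $1,2,3$ equal $2,11,392$. By Lemmas 5.1 and 5.2, the network is unstable if $d$, and then $\Lambda$, are chosen large enough.

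### 5.2. Nonmonotone demand leads to instability

**Theorem 5.3.** *Let an algorithm (2.1) be regular at $q^*$, and put $H=H(0)$. Suppose that $H$ is not symmetric and that $v_0^THv_0<0$ for some real vector $v_0$. Then some network consisting of copies of this user and Reno users is unstable.*

*For an algorithm in rate form, regular at $q^*=\phi(x^*)$ and with $k,\phi$ of class $C^1$ near $x^*$, it suffices that $v^TD\phi(x^*)v>0$ for some $v$.*

The construction is a long ring with one change of sign. That such rings can oscillate is classical in the theory of cyclic feedback systems; see, for example, [14].

*Proof.* The second statement reduces to the first. With $J=-D\phi(x^*)$ we have $H=J^{-1}$, so we may take $v_0=Jv$. If $J$ were symmetric, then $A=-\operatorname{diag}(k)J$ would have a positive eigenvalue, contrary to regularity.

*Step 1: Choice of weights.* Consider pairs $(u,v)$ for which $u^THu$, $u^THv$, $v^THu$ and $v^THv$ are all negative. They form an open set containing $(v_0,v_0)$. The condition $u^THv\ne v^THu$ holds on an open dense set. Choose a rational pair with both properties, and scale it so that $u,v\in\mathbb Z^n$. Put
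$$\alpha(s)=-v^TH(s)u,\qquad \beta(s)=-u^TH(s)v,$$
$$\kappa(s)=\mu+u^TH(s)u+v^TH(s)v .$$
The numbers $\alpha(0)$ and $\beta(0)$ are positive and distinct. We can therefore choose $\mu>0$ so that
$$2\sqrt{\alpha(0)\beta(0)}<\kappa(0)<\alpha(0)+\beta(0).\tag{5.3}$$
Let $m$ be the largest of the $|u_r|$ and $|v_r|$. Set $d=2m/\mu$, and fix $0<p^*<\min_rq_r^*/(2m)$.

*Step 2: The network.* Let $N\ge4$ be even. Take $N$ groups of variable links. Each group has $m$ "positive" links and $m$ "negative" links. Within a group, tie every positive link to every negative link. Then $\ker C$ has a basis $E$ whose $j$th column is $+1$ on the positive links of group $j$, $-1$ on its negative links and $0$ elsewhere.

Take $N$ copies of the given user. Route $r$ of copy $j$ consists of:

- $|u_r|$ links of group $j$ having the sign of $u_r$;
- $|v_r|$ links of group $j+1$ having the sign of $v_r$;
- a constant link with loss rate $q_r^*-(|u_r|+|v_r|)p^*$.

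Here group $N+1$ means group 1 with its signs reversed. Every copy has nominal loss vector $q^*$.

For $\omega\in\mathbb C^N$, write $\omega_{N+1}=-\omega_1$ and $\omega_0=-\omega_N$. Then $R_j^TE\omega=u\omega_j+v\omega_{j+1}$. Since $E^TE=2mI$, we obtain
$$(\widehat K(s)\omega)_j=\kappa(s)\omega_j-\beta(s)\omega_{j+1}-\alpha(s)\omega_{j-1}.$$
The vectors $\omega_j=\zeta^j$ with $\zeta^N=-1$ are eigenvectors. Consequently,
$$\det\widehat K(s)=\prod_{\zeta^N=-1}\chi(s,\zeta),\qquad \chi(s,\zeta)=\kappa(s)-\beta(s)\zeta-\alpha(s)\zeta^{-1}.$$

*Step 3: $\widehat K(0)$ is a P-matrix.* Since $N$ is even, the roots $\zeta$ are nonreal and occur in conjugate pairs. Also,
$$\operatorname{Im}\chi(0,\zeta)=(\alpha(0)-\beta(0))\operatorname{Im}\zeta\ne0.$$
Hence $\det\widehat K(0)>0$.

After reordering, a proper principal submatrix is a direct sum of tridiagonal matrices. Their diagonal entries equal $\kappa(0)$, and their opposite off-diagonal entries have product $\alpha(0)\beta(0)$. Each is diagonally similar to a symmetric matrix, which is strictly diagonally dominant by (5.3). Its determinant is therefore positive.

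*Step 4: A zero in the right half-plane.* By (5.3), $\chi(0,1)<0$, while $\chi(s,1)\to\mu>0$ as $s\to+\infty$. So $\chi(\cdot,1)$ has a positive real zero and is not identically zero. As $N\to\infty$, the functions $\chi(\cdot,e^{\mathrm i\pi/N})$ converge to $\chi(\cdot,1)$ locally uniformly. By Hurwitz's theorem, they have a zero in $\operatorname{Re}s>0$ for large $N$.

For such $N$, the matrix $\widehat K$ has property (U). Lemmas 5.2 and 5.1 complete the proof. ∎

### 5.3. Consequences for LIA and for the design goals

**Theorem 5.4.** *Fix $\tau$, and consider networks consisting of Reno users and LIA users with round-trip times $\tau$. All such networks are globally stable if and only if $\Gamma(\tau)\le9/4$. If $\Gamma(\tau)>9/4$, one of them is unstable, and almost every trajectory of that network is bounded and has no limit.*

*For two routes the condition reads $\tau_2/\tau_1\le3/2+\sqrt2$. For $n$ routes with equal round-trip times it reads $n\le9$.*

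*Proof.* Sufficiency is Theorem 4.1, and the two special cases were computed after (3.4).

Suppose $\Gamma_i(\theta^S)>9/4$ for some $i\in S$; then $n\ge2$. At $\theta^S$, the left-hand side of (3.2) for $r\ne i$ is either $0$ or $\tau_r^2/\sigma_S^2<1$. Choose $\theta$ in the relative interior of $\Theta_i$, close to $\theta^S$. Then $\theta>0$, route $i$ is the only leading route, all inequalities (3.2) are strict, and $\Gamma_i(\theta)>9/4$.

By Lemma 3.2(ii) and (iii), Theorem 5.3 applies at any positive multiple $x^*$ of $\theta$. In the resulting network, Lemma 3.1 keeps each trajectory in a compact subset of the open orthant. The assertion about limits now follows from Lemma 3.3. ∎

The next theorem makes no assumption on the form of the algorithm. Put
$$h_r=-\frac{df_r}{dq_r}=\frac{f_r}{2q_r}=\frac{\tau_r^2f_r^3}4,\qquad \lambda_n=\frac1{\cos(\pi/(n+1))},$$
and define the open cone
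$$\mathcal O=\{q>0:\ f_r>f_{r+1}\ \text{ and }\ h_{r+1}>\lambda_n^2h_r\ \text{ for }1\le r<n\}.$$

**Theorem 5.5.** *Let $n\ge2$, and suppose that $\tau_{r+1}/\tau_r>\lambda_n$ for all $r<n$. Then $\mathcal O$ is nonempty. Suppose an algorithm is regular at some $q^*\in\mathcal O$, and its demand satisfies (G1)–(G3) near $q^*$. Then some network of such users and Reno users is unstable.*

*Proof.* Taking the $f_r$ strictly decreasing and nearly equal gives a point of $\mathcal O$.

On $\mathcal O$ we have $q_1>\dots>q_n$, because $q_r=f_r/(2h_r)$. Goals (G1) and (G2) give $X=f_1$ and $x_1+\dots+x_r\ge f_1-f_{r+1}$, where $f_{n+1}=0$. The vector
$$x_r=f_r-f_{r+1}$$
attains all these bounds and satisfies both goals. By (G3), it is the demand.

Thus $H_{rr}=h_r$, $H_{r,r+1}=-h_{r+1}$, and all other entries vanish. In particular, $H$ is not symmetric. Put $s_r=\sin(r\pi/(n+1))$ and $v_r=s_r/\sqrt{h_r}$. Since $\sum_{r<n}s_rs_{r+1}=\lambda_n^{-1}\sum_rs_r^2$,
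$$v^THv=\sum_rs_r^2-\sum_{r<n}\sqrt{h_{r+1}/h_r}\;s_rs_{r+1}<0 .$$
Theorem 5.3 applies. ∎

For two routes, $\lambda_2=2$, and Theorems 4.1(c) and 4.2(ii) show that this threshold is exact. The regularity hypothesis can be met: the capped algorithm is regular wherever $q_1>q_2$ and $f_1>f_2$.

As $n\to\infty$, we have $\lambda_n^{n-1}\to1$. Hence no bound greater than $1$ on $\tau_n/\tau_1$ reconciles the three goals with stability for every number of routes.

**Corollary 5.6.** *Balia with two routes and $\rho=\tau_2/\tau_1\ge3.4$ is unstable in some network shared with Reno users.*

*Proof.* The window rule (1)–(2) of [11] has the rate form, with $\phi_r=2g(t_r)/(\tau_rX)^2$, where
$$t_r=\frac{\max_kx_k}{x_r},\qquad g(t)=\frac{(1+t)(4+t)}{10\min\{t,3/2\}}.$$
At a point with $x_1=2x_2$, the matrix $-D\phi$ is a positive multiple of
$$\begin{pmatrix}10\rho^2&10\rho^2\\3&30\end{pmatrix}.$$
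Its diagonal entries and determinant are positive, so $A$ is Hurwitz.

The function $g$ takes values in $[11/12,1]$ on $[1,3/2]$, and increases thereafter. So a value of $\tau_2^2q_2/(\tau_1^2q_1)=g(t_2)/g(t_1)$ near $g(2)=6/5$ determines $x_1/x_2$, and $q_1$ then determines $X$. This proves regularity. The quadratic form of the displayed matrix at $(-1,2)$ is $114-10\rho^2<0$, so Theorem 5.3 applies. ∎

## 6. Links that integrate their excess load

In [11], the loss rate of a link is a state variable $p_l\ge0$, with $q_r=\sum_{l\in r}p_l$ and
$$\dot p_l=\gamma_l\,(y_l-c_l)^+_{p_l}.\tag{6.1}$$
Here $\gamma_l,c_l>0$, and $(t)^+_p$ equals $t$ if $p>0$ and $\max\{t,0\}$ if $p=0$. The criterion for LIA is the same in this model, although we do not claim that the unstable equilibrium is unique.

**Theorem 6.1.** *Let all links obey (6.1).*

(i) *If every user runs LIA with $\Gamma(\tau)\le9/4$, then the rates converge to a limit that does not depend on the initial state.*

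(ii) *Under the hypotheses of Theorem 5.3, some network of such users and Reno users has an equilibrium whose Jacobian has an eigenvalue with positive real part. In particular, this holds for LIA whenever $\Gamma(\tau)>9/4$.*

*Proof.* (i) We first construct an equilibrium. For $j\ge1$, apply Lemma 3.1 with the loss functions $P_l(y)=j\max\{y-c_l,0\}$. At the resulting equilibrium, $x_r\le f_r$, and so
$$\sum_lc_lp_l\le\sum_ly_lp_l=\sum_rq_rx_r\le\sum_r\tau_r^{-1}\sqrt{2q_r}.$$
Thus $p$ is bounded uniformly in $j$. Since $y_l\le c_l+p_l/j$, so are the rates. Since $\phi(x)=q$ is bounded, the rates are also bounded away from zero. A subsequential limit $(z,\bar p)$ is an equilibrium under (6.1). Its loads satisfy $\bar y\le c$ and $\bar p\cdot(\bar y-c)=0$.

As in [11], put $W=V_z(x)+\sum_l(p_l-\bar p_l)^2/(2\gamma_l)$. For almost all $t$,
$$\begin{aligned}\dot W&\le(x-z)\cdot(\phi(x)-q)+(p-\bar p)\cdot(y-c)\\&=(x-z)\cdot(\phi(x)-\phi(z))+p\cdot(\bar y-c).\end{aligned}$$
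Both terms are nonpositive. The sublevel sets of $W$ are compact in $\{x>0,\ p\ge0\}$. The first term is therefore uniformly continuous in $t$ and integrable, so it tends to zero. The strict form of (4.1) gives $x(t)\to z$.

(ii) Use the routes of Step 2 in the proof of Theorem 5.3. On each formerly constant link, add $\Lambda$ Reno users that use that link alone. Choose their round-trip time so that their value of $qx=\sqrt{2q}/\tau$ equals that of the users in the ties. By (3.1), their response is then a positive multiple of $h(s)$. Give every link gain $\gamma_l=1$ and capacity equal to its nominal load. The nominal state is an equilibrium with all $p_l>0$.

As in Lemma 5.1, a number $s$ with $\operatorname{Re}s>0$ is an eigenvalue if $sI+\sum_jR_jH_j(s)R_j^T$ is singular, where all links and users are now included. The new users add a positive multiple of $e_le_l^T$ to $C$ for each formerly constant link. So $\ker C$ is spanned by the columns of $E$, extended by zeros.

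The matrix $\widehat K$ is therefore the same as before, with $\mu$ replaced by $2ms$. Now $\chi(0,1)=(u+v)^TH(u+v)<0$, and $\chi(s,1)\to+\infty$ as $s\to+\infty$. Step 4 gives a zero of $\det\widehat K$ in $\operatorname{Re}s>0$ for large $N$. Since $\det\widehat K(s)\sim(2ms)^N$ at infinity, it is not identically zero. By (5.2) and Hurwitz's theorem, the zero persists for large $\Lambda$. ∎
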